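# Fast-forwarding cubic nonlinear dynamics with collective rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic interaction $\chi S_z^3$ drives $N$ spins into a variety of macroscopic superposition states, but only at strong coupling, $\chi t\sim1$. We prove that collective rotations shorten the whole evolution by a factor $N^2$, up to logarithms. For every angle $\theta$, the unitary $e^{-i\theta S_z^3}$ can be realized on the entire symmetric subspace, with operator-norm error $\epsilon$, in an interaction time $\chi T\le4(\ln N/\epsilon)^C/N^2$, where $C$ is an absolute constant. No ancillas, measurements or individual addressing are used. For all but a vanishing fraction of angles, a time of order $\ln N/N^2$ is necessary. On the same time scale we obtain Greenberger-Horne-Zeilinger (GHZ) states for odd $N$. For even $N$ we obtain a quantum Fisher information $(1-o(1))N^2$, although no collective control can raise the GHZ fidelity above $1/2$. The construction also fast-forwards one-axis twisting, to a time $\mathrm{polylog}(N)/N$.

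## I. INTRODUCTION

Nonlinear collective evolution is a standard source of metrologically useful entanglement. One-axis twisting (OAT), $\chi S_z^2$, gives squeezing at short times [1] and a GHZ state at $\chi t=\pi/2$ [2]. Wang *et al.* [3] showed that $\chi S_z^3$ builds up quantum Fisher information (QFI) much faster at weak coupling. Their most entangled states, however, appear at times that do not decrease with $N$. These are a four-component cat with QFI $0.85N^2$ at $\chi t=\pi/12$ for even $N$, and a GHZ state at $\chi t=\pi/3$ for odd $N$.

Later work accelerated particular tasks. Three-body Hamiltonians produce GHZ-like states in a time of order $\ln N/N^2$ in the XYZ model [4], and $N^{-3/2}$ under $S_+^3+S_-^3$ [5,6], in units of the inverse three-body coupling. Building on Yin's protocol [7], Shou *et al.* [8] proved that two-body couplings between separately addressed registers perform GHZ encoding in the optimal time $O(\ln N/N)$. Closest to our aim, Yin [9] realized fan-out and related gates in time $N^{-1+\delta}$. That construction needs $\Theta(N)$ ancillas, programmable couplings, and $K$-body terms with $K$ growing as $\delta$ decreases.

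With global control alone, the known general constructions have costs polynomial in $N$ [10–12]. Collective dynamics can be fast-forwarded, in the sense of Ref. [13], on a digital computer that stores $S_z$ in binary [14], but an atomic ensemble offers no such access.

Here we show that the cubic interaction can fast-forward itself.

**Theorem.** *There are constants $C$ and $N_0$ such that the following holds for all $N\ge N_0$, all real $\theta$ and $0<\epsilon\le1/2$. Some sequence $W$ of at most $(\ln N/\epsilon)^C$ collective rotations, separated by evolutions under $\chi S_z^3$ of total duration $T$, satisfies on the symmetric subspace*

$$\|W-e^{-i\theta S_z^3}\|\le\epsilon,\qquad \chi T\le\frac{4(\ln N/\epsilon)^C}{N^2}.\tag{1}$$

*Conversely, if $\epsilon\le0.1$, then for all but a fraction $O(N^{-1/2})$ of the angles in $[0,2\pi]$, every sequence with this error has*

$$\chi T\ge\frac{2\ln(N/4)}{3N^2}.\tag{2}$$

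Equation (1) concerns the unitary, so it covers every symmetric input state and every evolution time. The proof uses a version of the quantum baker's map [15] to turn a slowly varying function of $S_z$ into one that distinguishes neighboring Dicke states. Magnification by squeezing is a familiar idea [7–9,16]. Cutting and stacking allow it to act on a macroscopic region of the Bloch sphere at once.

Section II fixes the notation and Sec. III proves the theorem. Section IV treats the even-odd effect and GHZ states, Sec. V quadratic interactions, and Sec. VI damping. Section VII concludes.

## II. COLLECTIVE SPINS UNDER GLOBAL CONTROL

We work in the span of the Dicke states $|m\rangle$, $|m|\le S=N/2$, and write $\mathbf s=\mathbf S/S$. The coherent spin state (CSS) along $\mathbf n$ is $|\mathbf n\rangle$. The QFI of a pure state is $F_Q=4\max_{\mathbf n}(\Delta S_{\mathbf n})^2\le N^2$.

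A *pulse sequence* is a finite product of rotations $R\in SU(2)$ and twists $e^{-i\tau Ss_z^3}$, where $\tau=\chi S^2t$. A $\pi$ rotation about $x$ reverses the sign of $\tau$. The *cost* of a sequence is $\sum|\tau|$ plus the number of rotations.

Time reversal $\Theta$ obeys $\Theta\mathbf S\Theta^{-1}=-\mathbf S$ and $\Theta^2=(-1)^N$. It commutes with every pulse sequence. We write

$$\bar A=\Theta A\Theta^{-1},\qquad A^\natural=A-A^\dagger+\bar A-\bar A^\dagger,$$

and call a Hermitian $h$ *odd* if $\bar h=-h$. The space $\mathcal P_d$ consists of the polynomials of degree at most $d$ in $s_x,s_y,s_z$.

To a function $a$ on the sphere we associate $\hat a=(N+1)\int a(\mathbf n)|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n$, with $\int d\mathbf n=1$. This map is rotation covariant, with $\hat1=1$ and $\|\hat a\|\le\|a\|_\infty$. For real $a$, time reversal replaces $a(\mathbf n)$ by $a(-\mathbf n)$. For Lipschitz functions,

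$$\hat a\hat b\simeq\widehat{ab},\qquad \zeta(s_{\mathbf p})\simeq\widehat{\zeta(\mathbf n\cdot\mathbf p)},\tag{3}$$

where $\simeq$ denotes a norm error $O(N^{-1/2})$ times the Lipschitz norms.

To obtain the first relation, write $\hat a=PaP$, where the projection $P$ has kernel $(N+1)\langle\mathbf n|\mathbf n'\rangle$. Its modulus is $(N+1)\cos^N(\vartheta/2)$ at angular separation $\vartheta$, so Schur's test gives $\|[P,a]\|=O(N^{-1/2})$. In the second relation, the eigenvalues on the right are averages of $\zeta$ over beta distributions of mean $m/(S+1)$ and variance $O(1/N)$.

Throughout, $N$ is large and $L$ is a parameter with $\ln N\le L\le N^{c_0}$. The absolute constant $c_0>0$ is decreased finitely many times. The constants $c,C$ may change from line to line, and $\mathrm{poly}(L)$ means $L^{O(1)}$.

## III. THE CONTROLLED CUBIC INTERACTION

### A. Weak coupling regime

We first prove Eq. (2) by a Gronwall argument of the usual mean-field type. Let $\Xi=S(S+1)-|\langle\mathbf S\rangle|^2$ be the sum of the three spin variances. Rotations preserve $\Xi$, and twists preserve $\langle S_z\rangle$. At a given instant of a twist, choose the $x$ axis so that $\langle S_y\rangle=0$. Since $i[S_z^3,S_x]=-\frac32\{S_z^2,S_y\}+\frac12S_y$ and $\Delta(S_z^2)\le2S\Delta S_z$,

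$$\dot\Xi=3\chi\langle S_x\rangle\langle\{S_z^2,S_y\}\rangle\le12\chi S^2\Delta S_z\Delta S_y\le6\chi S^2\,\Xi .$$

Starting from a CSS, any control therefore gives

$$F_Q\le4\Xi\le4S\,e^{6\chi S^2T}.\tag{4}$$

Now apply $e^{-i\theta S_z^3}$ to the CSS along $x$. Then $\langle S_z\rangle=0$ and $\langle S_+\rangle=S\sum_mp_me^{i\theta(3m^2+3m+1)}$, where $p_m=2^{1-N}\binom{N-1}{S+m}$. The frequencies differ by integers and each occurs at most twice. The mean of $|\langle S_+\rangle|^2/S^2$ over $\theta$ is thus at most $2\sum p_m^2=O(N^{-1/2})$.

It follows that $|\langle\mathbf S\rangle|\le S/2$ outside a fraction $O(N^{-1/2})$ of the angles. A state within distance $0.1$ has $|\langle\mathbf S\rangle|\le0.7S$, and hence $\Xi\ge S^2/2$. Equation (4) then gives Eq. (2).

For the upper bound, we begin with what short twists can synthesize directly. Appendix A proves the following.

**Lemma 1.** *If $h\in\mathcal P_L$ is odd and $\|h\|\le L$, then $e^{-iSh}$ can be realized within $N^{-8}$ at cost $\mathrm{poly}(L)$.*

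Call an anti-Hermitian operator $A$ *fast* if $\|A\|\le\mathrm{poly}(L)$ and each $e^{rA}$, $|r|\le1$, can be realized within $\epsilon$ at cost $\mathrm{poly}(L/\epsilon)$ whenever $L/\epsilon\le N^{c_0}$. For a family of operators, the constants must be uniform. Four operations preserve this property.

1. **Conjugation** by a unitary that is realizable within $1/N$ at cost $\mathrm{poly}(L)$.
2. **Commutators.** We repeat $e^{rA}e^{rB}e^{-rA}e^{-rB}=e^{r^2[A,B]}+O(r^3(\|A\|+\|B\|)^3)$ with small $r$.
3. **Real sums or integrals of total absolute weight $\mathrm{poly}(L)$.** Write the combination as the mean of a random operator of norm at most $a=\mathrm{poly}(L)$. By the matrix Hoeffding inequality [17], the mean of $K$ samples deviates by more than $\epsilon$ with probability at most $2(N+1)e^{-K\epsilon^2/32a^2}$. Thus $\mathrm{poly}(L/\epsilon)$ terms suffice, and the Lie-Trotter formula combines them.
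4. **Approximation.** It suffices that, for each $\epsilon$, the operator lies within $O(\epsilon)$ of one that is fast with $L$ replaced by $L/\epsilon$. In particular, errors $O(N^{-1/4})$ are harmless.

We nest these rules only a bounded number of times. As a first example, $(i\hat a)^\natural$ is fast for real Lipschitz $a$. Indeed, $a$ lies within $O(1/d)$ of a polynomial of degree $d$, so Lemma 1 and rule 4 apply.

### B. Stretching and stacking

The generators obtained so far are local on the Bloch sphere. We now construct one that couples distant regions. Let

$$R_0=e^{-2\pi iS_z/3},\qquad\mathbf p_0=(\sqrt{2/3},0,\sqrt{1/3}).$$

The vectors $\mathbf p_0$, $R_0\mathbf p_0$ and $R_0^{-1}\mathbf p_0$ are orthonormal.

**Lemma 2.** *There is a fast $Z=\bar Z$ with $\|Z\|\le1$ such that, for smooth $b$ supported within angle $0.03$ of $\mathbf p_0$,*

$$Z\hat b=\tfrac i2(R_0+R_0^\dagger)\hat b+O(1/L).\tag{5}$$

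To prove this, extend the Dicke ladder to all $m\in S+\mathbb Z$ and let $e^{i\varphi}$ be the unit upward shift. Set $\eta=L^{-3}$ and $\sigma=L^4$. The Gaussian packets

$$|\mu,y\rangle=(\pi\sigma^2)^{-1/4}\sum_me^{-imy-(m-\mu)^2/2\sigma^2}|m\rangle$$

resolve the identity with measure $d\mu\,dy/2\pi$ on $\mathbb R\times[-\pi,\pi]$.

Let $n$ be the largest integer with $2^nL^8\le S$, and let $M$ be the largest multiple of $3\cdot2^n$ not exceeding $S/5$. Choose an offset $m_0$ uniformly from $[0.45S,0.5S]$. Fix three real cutoff functions whose $r$th derivatives are bounded by $C^{r+1}(r!)^2$:

- $u(z)\in[0,1]$ equals $1$ on $[0.4,0.92]$ and vanishes outside $[0.3,0.95]$.
- $v(\varphi)$ equals $\varphi$ for $|\varphi|\le3$ and vanishes near $\pm\pi$.
- $g(x)$ equals $0$ for $x\le-1/2$ and $1$ for $x\ge1/2$.

With $u=u(s_z)$, $y_j=2.3+j\eta$ and $d_j=y_j/2+\eta$, define

$$\begin{aligned}
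H_1&=-\tfrac12\ln2\;u\{S_z-m_0,v(\varphi)\}u,\\
H_2&=d_jS_zu^2\Big[2g\Big(\frac{S_z-m_0-M}{\eta M}\Big)-1\Big],\\
H_3&=M\,u\,v(\varphi)g(\varphi/\eta)\,u .
\end{aligned}\tag{6}$$

Round $j$ applies $H_1-\bar H_1$, $H_2-\bar H_2$ and $H_3-\bar H_3$, in that order and each for unit time. The barred terms act only on $m<0$. Let $V$ be the product of rounds $j=0,\dots,n-1$. Appendix B shows that each $H_i/S$ is within $N^{-10}$ of $\mathcal P_{\mathrm{poly}(L)}$. By Lemma 1, $V$ is realizable within $1/N$ at cost $\mathrm{poly}(L)$.

Take $\mu\in I=[0.52S,0.63S]$, so that $\xi=(\mu-m_0)/M\in(0,1)$. Call $\mu$ *good* if $2^j\xi$ is at least $\eta$ from every integer for $1\le j\le n$. For fixed $\mu$, the variable $\xi$ is uniform on an interval of length at least $1/4$. Hence $\mu$ is bad with probability at most $8n\eta=O(L^{-2})$.

Consider a packet that starts with good $\mu$ and $|y|\le2.3$. It enters round $j$ with $|y|\le y_j$, and the three Hamiltonians act as follows.

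1. $H_1$ acts as the dilation $-\frac12\ln2\,\{S_z-m_0,\varphi\}$ and sends $(\xi,y)$ to $(2\xi,y/2)$.
2. $H_2$ acts as $d_jS_z$ if $2\xi>1$, and as $-d_jS_z$ otherwise. It moves $y$ into $[\eta,y_{j+1}]$ or $[-y_{j+1},-\eta]$, respectively.
3. $H_3$ acts as $M\varphi$ in the first case, lowering $\mu$ by $M$, and as zero in the second.

Each round thus maps $\xi$ to $2\xi$ modulo 1. By Appendix B, these replacements cause a total error $O(N^{-10})$.

The sequence of branches depends on $\mu$ but not on $y$. All packets with the same good $\mu$ therefore undergo the same Gaussian unitary $\mathcal U_\mu$, and

$$\mathcal U_\mu^\dagger(S_z-m_0)\,\mathcal U_\mu=2^n(S_z-m_0)-k_\mu M,\qquad k_\mu\in\mathbb Z.\tag{7}$$

Now set $\kappa=2\pi/(3\cdot2^n)$ and

$$F=u^2\cos[\kappa(S_z-m_0)+2\pi m_0/3],\qquad Z=i\,\mathbb E_{m_0}V^\dagger(F-\bar F)V .$$

Since $\kappa S\le5L^8$, the operator $F$ is also within $N^{-10}$ of $\mathcal P_{\mathrm{poly}(L)}$. Lemma 1 and rules 1 and 3 show that $Z$ is fast.

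Because $\kappa M\in2\pi\mathbb Z$, Eq. (7) turns the cosine in $F$ into $\cos(2\pi S_z/3)$ on every branch. This operator maps $|\mu,y\rangle$ to the mean of the two packets $|\mu,y\pm2\pi/3\rangle$. If $|y|\le0.2$, both lie in the allowed range. Consequently

$$\Delta=V^\dagger(F-\bar F)V-\cos(2\pi S_z/3)$$

satisfies $\|\Delta|\mu,y\rangle\|=O(N^{-10})$ for good $\mu$ and $|y|\le0.2$.

Let $\Pi=\Pi_{\rm good}+\Pi_{\rm bad}$ be the part of the resolution of the identity with $\mu\in I$ and $|y|\le0.2$. Integration gives $\|\Delta\Pi_{\rm good}\|=O(N^{-9})$. Since $0\le\Pi_{\rm bad}\le1$ and $\|\Delta\|\le2$, every unit vector $\psi$ obeys

$$\|\mathbb E\,\Delta\Pi_{\rm bad}\psi\|\le2\langle\psi|\mathbb E\Pi_{\rm bad}|\psi\rangle^{1/2}\le2\sqrt{8n\eta}=O(1/L).$$

Finally, $\|(1-\Pi)\hat b\|=O(N^{-1/4})$ by Appendix B. These three estimates give Eq. (5).

### C. Strong coupling regime

Lemma 2 provides one rotation as a generator on one patch. Appendix C combines copies of it by commutators, with the following result.

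**Lemma 3.** *The operator $R-R^\dagger$ is fast, uniformly in $R\in SU(2)$. In particular, $i\sin(\omega S_z)$ is fast for every real $\omega$.*

By rule 3, we can then realize $e^{-if(S_z)}$ whenever

$$f(m)=\sum_\omega c_\omega\sin(\omega m),\qquad\sum_\omega|c_\omega|\le\mathrm{polylog}(N).\tag{8}$$

The function $\theta m^3$ is too large to satisfy this condition, but we need it only modulo $2\pi$.

Choose $\nu$ with $N<2^\nu\le2N$, and let $\beta_0(j),\dots,\beta_\nu(j)$ be the binary digits of $j$ modulo $2^{\nu+1}$. For $|j|\le N$, the factor $1-\beta_\nu(j)$ is the indicator of $j\ge0$. Let $\theta_{abc}\in[0,2\pi)$ be the residue of $2^{a+b+c}\theta/8$ modulo $2\pi$, and put

$$f_+=(1-\beta_\nu)\sum_{a,b,c<\nu}\theta_{abc}\,\beta_a\beta_b\beta_c,\qquad f(m)=f_+(2m)-f_+(-2m).\tag{9}$$

Then $f(m)\equiv\theta m^3\pmod{2\pi}$ for all $|m|\le S$.

Each digit is a square wave, so the absolute values of its discrete Fourier coefficients sum to $O(\nu)$. This sum is submultiplicative, and for $f_+$ it is $O(\nu^7)$. The real odd function $f$ therefore has the form (8).

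Taking $L=\ln N$ proves Eq. (1) when $\ln N/\epsilon\le N^{c_0}$. Otherwise, reduce $\theta$ modulo $16\pi$ and twist directly, at cost at most $4\pi N^2\le(\ln N/\epsilon)^C$. This completes the proof of the theorem.

## IV. THE EVEN-ODD EFFECT AND GHZ STATES

For odd $N$, write $m=j+1/2$. Since $j^3\equiv j\pmod6$,

$$e^{-i\pi m^3/3}=e^{-i\pi/24}e^{-7\pi ij/12}\,\frac{e^{-i\pi/4}+e^{i\pi/4}(-1)^j}{\sqrt2}.$$

On an equatorial CSS this produces the GHZ state of Ref. [3]. Equation (1) prepares it with fidelity at least $1-\epsilon^2$. With $\epsilon=1/\ln N$, the time falls from $\chi t=\pi/3$ to $\mathrm{polylog}(N)/N^2$.

For even $N$, no pulse sequence takes a CSS close to a GHZ state. A CSS is orthogonal to its time reverse, so every reachable $\psi$ is orthogonal to $\Theta\psi$. Because $\Theta^2=1$, any GHZ state $(|\mathbf n\rangle+e^{i\alpha}\Theta|\mathbf n\rangle)/\sqrt2$ is invariant under $\Theta$ up to a phase. Its overlaps with $\psi$ and $\Theta\psi$ thus have equal modulus, and Bessel's inequality gives

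$$|\langle{\rm GHZ}|\psi\rangle|^2\le1/2 .$$

This is a consequence of the known symmetry of odd-body Hamiltonians [18]. Reference [6] found the same bound for certain uncontrolled evolutions.

The QFI has no comparable restriction. For even $N$, take $f(m)=\frac\pi4\,\mathrm{sgn}(m)(-1)^m$, which satisfies Eq. (8) with weight $O(\ln N)$. Apply $e^{-if(S_z)}$ to the CSS along $x$. Apart from $O(1)$ values of $m$, each of binomial weight $O(N^{-1/2})$, we have

$$f(m+2)=f(m),\qquad f(m+1)-f(m)=\pm\pi/2 .$$

Hence $\langle S_x^2\rangle=S^2[1-O(N^{-1/2})]$ and $\langle S_x\rangle=O(\sqrt N)$. The synthesized state has

$$F_Q=N^2\,[1-O(\epsilon+N^{-1/2})],$$

compared with $0.85N^2$ in Ref. [3]. By Eq. (4), its preparation time is optimal up to logarithms.

## V. IMPLEMENTATION WITH QUADRATIC INTERACTIONS

Suppose that only OAT is available, and set $\tau=\chi St$. Negative times follow from $-S_z^2=S_x^2+S_y^2-S(S+1)$ and the Lie product formula. This at most doubles the interaction time. It also adds rotations, which are unnecessary if the sign of $\chi$ can be reversed.

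Appendix A covers OAT as well, and gives Lemma 1 for every Hermitian $h$, up to a global phase. The construction of Sec. III is unchanged. By the last paragraph of Appendix C, $i\cos(\omega S_z)$ is now fast too. We may therefore expand any polynomial in binary digits as in Eq. (9), separately for $m\ge0$ and $m<0$.

It follows that, *for any real polynomial $p$ of fixed degree and for $\ln N/\epsilon\le N^{c_0}$, OAT and rotations realize $e^{-ip(S_z)}$ within $\epsilon$, up to a global phase, in time*

$$\chi T\le(\ln N/\epsilon)^C/N.\tag{10}$$

Here $C$ depends on the degree but not on the coefficients. Equation (10) includes the cubic gate at any strength, and the Mølmer-Sørensen gate $e^{-i\pi S_z^2/2}$ on all symmetric states. For the latter it is optimal up to logarithms, because the argument of Sec. III A now gives $\dot\Xi\le2\chi S\,\Xi$.

For these gates, Eq. (10) replaces the factor $N^\delta$ of Ref. [9] by a polylogarithm and removes the ancillas, addressing and $K$-body terms. Reference [9] does, however, cover nonsymmetric inputs and polynomially small errors. For GHZ encoding with addressable registers, Ref. [8] has a better logarithmic factor than Eq. (10).

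## VI. THE EFFECT OF DAMPING

As in Ref. [3], add the dissipator $\Gamma\mathcal D[S_z]+\gamma\sum_k\mathcal D[\sigma_-^k]$, where $\mathcal D[O]\rho=2O\rho O^\dagger-\{O^\dagger O,\rho\}$, and treat rotations as instantaneous. Since $\|\mathcal D[O]\rho\|_1\le4\|O\|^2$, Duhamel's formula gives

$$\|\rho(T)-W\rho(0)W^\dagger\|_1\le T(\Gamma N^2+4\gamma N)\le4\Big(\frac{\ln N}\epsilon\Big)^C\Big(\frac\Gamma\chi+\frac{4\gamma}{N\chi}\Big).$$

At fixed $\gamma/\chi$ and $\epsilon$, the error from single-spin decay vanishes as $N$ grows. Collective dephasing is negligible once $\Gamma/\chi$ is polylogarithmically small. For the uncontrolled evolution, the same estimate is larger by a factor $N^2/\mathrm{polylog}(N)$.

## VII. CONCLUSIONS

With collective rotations, every unitary produced by cubic twisting becomes available within a polylogarithmic factor of the time needed to depolarize a CSS. This includes all the cat and GHZ states of Ref. [3], and an analogous statement holds for OAT.

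The result is asymptotic. The exponent $C$ is large and has not been optimized, and we claim no advantage at present experimental sizes. The sequences require exact knowledge of $N$, so they do not accelerate the detection of an unknown parity. Whether the cost can be made polylogarithmic in $1/\epsilon$ remains open.

## Appendix A: Synthesis of polynomial Hamiltonians

We prove Lemma 1 by a Newton iteration in the spirit of the Kolmogorov-Arnold-Moser and Solovay-Kitaev schemes [19,20].

### 1. Multipole estimates

Let $A^{(l)}$ be the rank-$l$ multipole component of $A$. The elements of $\mathcal P_d$ have ranks at most $d$, and odd operators have only odd ranks. Put $\langle A,B\rangle=\mathrm{tr}(A^\dagger B)/(N+1)$ and $\|A\|_2^2=\langle A,A\rangle$. For any $G$ with $G^{(l)}\ne0$, Schur orthogonality gives

$$A^{(l)}=\frac{2l+1}{\|G^{(l)}\|_2^2}\int dR\,\langle RG^{(l)}R^\dagger,A\rangle\,RGR^\dagger.\tag{A1}$$

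The absolute weight of this integral is at most $(2l+1)\|A^{(l)}\|_2/\|G^{(l)}\|_2$.

Write $\mathrm{ad}_AB=iS[A,B]$. For $A\in\mathcal P_a$ and $B\in\mathcal P_b$,

$$\|\mathrm{ad}_AB\|\le Ca^4b\,\|A\|\|B\|.\tag{A2}$$

This is trivial if $a>\sqrt S$. Otherwise use Eq. (A1) with $G=s_+^l$. Its matrix elements starting from $|m|\le S/(4\sqrt l)$ exceed $1/2$, so $\|G\|_2\ge cl^{-1/4}$. Bernstein's inequality for the trigonometric polynomial $e^{i\omega S_{\mathbf n}}Be^{-i\omega S_{\mathbf n}}$ gives $\|[S_{\mathbf n},B]\|\le b\|B\|$. Hence $S\|[G,B]\|\le4lb\|B\|$, and summing over $l\le a$ proves Eq. (A2).

Define the weighted norm $|A|_\rho=\sum_le^{\rho l}\|A^{(l)}\|$. Projection with characters gives $\|A^{(l)}\|\le(2l+1)\|A\|$, so $|A|_\rho\le(d+1)^2e^{\rho d}\|A\|$ on $\mathcal P_d$. For $0<\rho\le1$ it follows that

$$\frac1{n!}|\mathrm{ad}_A^nB|_\rho\le C\rho^{-2}\big(C\rho^{-5}|A|_{4\rho}\big)^n|B|_{4\rho}.\tag{A3}$$

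To see this, expand in ranks $l_0,\dots,l_n$ with sum $\ell$. Each nested commutator lies in $\mathcal P_\ell$, and its $i$th step contributes at most $Cl_i^4\ell\|A^{(l_i)}\|$. Then use $\ell^n/n!\le\rho^{-n}e^{\rho\ell}$, $(\ell+1)^2\le C\rho^{-2}e^{\rho\ell}$ and $l_i^4\le C\rho^{-4}e^{\rho l_i}$.

### 2. Twisted rotations reach the required ranks

Let $k=3$ for the cubic interaction and $k=2$ for OAT. Put $q(z)=kz^{k-1}$ and

$$G_t=e^{itSs_z^k}s_xe^{-itSs_z^k}=\tfrac12s_+e^{itq_S(s_z)}+\text{H.c.},$$

where $q_S(z)=S[(z+1/S)^k-z^k]$. For any real $c$, the unitary $e^{-icSG_t}$ is realized exactly at cost $2|t|+O(1)$.

On the Bernstein ellipse of parameter $e^{2\rho}$ we have $|\mathrm{Im}\,q_S|\le C\rho$. The $d$th Chebyshev coefficient of $e^{itq_S}$ is therefore at most $2e^{C\rho|t|-2\rho d}$, which gives

$$|G_t|_\rho\le C\rho^{-3}e^{C\rho|t|}.\tag{A4}$$

We claim that for each $1\le l\le N^{1/10}$, with $l$ odd if $k=3$, there is a $t_l$ such that

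$$|t_l|\le Cl,\qquad\|G_{t_l}^{(l)}\|_2\ge c\,l^{-3}.\tag{A5}$$

Let $P_l$ be the Legendre polynomial. Set $w=(1-z^2)P_l'$ and $J(t)=\int_{-1}^1we^{itq}dz$. The spherical harmonic $Y_l=(x-iy)P_l'(z)$ is bounded by $l^2$. In a CSS, $\langle G_t\rangle=\mathrm{Re}[(x+iy)e^{itq(z)}]+O((1+|t|)/\sqrt N)$. Thus

$$l^2\|G_t^{(l)}\|_2\ge\frac{|\mathrm{tr}\,\hat Y_lG_t|}{N+1}\ge\frac{|J(t)|}4-\frac{Cl^2(1+|t|)}{\sqrt N}.$$

It suffices to find $|t|\le Cl$ with $|J(t)|\ge c/l$. For each fixed $l$, the function $J$ is not identically zero, because $\int wz^{l-1}dz\neq0$. We may therefore assume that $l$ is large.

Legendre's equation shows that $\mathcal E=w^2+(1-z^2)w'^2/[l(l+1)]$ satisfies $\mathcal E'=-2zw'^2/[l(l+1)]$. Hence $(1-z^2)\mathcal E_0\le\mathcal E\le\mathcal E_0$, where

$$\mathcal E_0=P_l'(0)^2+l(l+1)P_l(0)^2\ge1 .$$

Choose a zero $z_0\in[1/4,3/4]$ of $P_l$. There $w'=0$, so $|w(z_0)|\ge\sqrt{\mathcal E_0}/2$. Moreover $|w|\le\sqrt{\mathcal E_0}$ everywhere, and $|w'|\le Cl\sqrt{\mathcal E_0}$ for $|z|\le7/8$.

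Fix a Schwartz function $\Phi$ of integral one whose Fourier transform is supported in $[-1,1]$. Changing variables near the $k-1$ solutions of $q(z)=q(z_0)$ gives

$$\int_{-1}^1w(z)\,\Lambda\Phi\big(\Lambda[q(z)-q(z_0)]\big)dz=(k-1)\frac{w(z_0)}{q'(z_0)}+O\Big(\frac{l\sqrt{\mathcal E_0}}\Lambda\Big).$$

For $k=3$ we used that $w$ is even. The left side has modulus at most $C\Lambda\max_{|t|\le\Lambda}|J(t)|$. Taking $\Lambda$ to be a large constant multiple of $l$ proves Eq. (A5).

### 3. Iteration

For a piecewise continuous odd Hamiltonian $K(t)$, put

$$U[K]=\mathcal T e^{-iS\int_0^1K\,dt},\qquad|K|_\rho=\int_0^1|K(t)|_\rho\,dt .$$

Suppose that $|K|_\rho\le\delta\le c\rho^{12}$. We construct a pulse sequence $W$ and an odd $K'$ with

$$U[K]=W\,U[K'],\qquad|K'|_{\rho/C_2}\le C_2\rho^{-21}\delta^2,\tag{A6}$$

where $C_2$ is a large absolute constant.

Let $A=\int K\,dt$. Set $\lambda=\rho/C_1$ with $C_1$ large, and $D=\lceil2\lambda^{-1}\ln(1/\delta)\rceil$. We assume $D\le N^{1/10}$. For each odd $l\le D$, represent $A^{(l)}$ by Eq. (A1) with $G=G_{t_l}$. The weight is at most $Cl^4\|A^{(l)}\|$.

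By Carathéodory's theorem, this integral can be replaced by $(D+1)^2+1$ terms without increasing its weight or changing its components of rank at most $D$. Altogether we obtain $O(D^3)$ real numbers $c_j$ and rotated copies $X_j$ of the $G_{t_l}$ such that $B=A-\sum_jc_jX_j$ has only ranks above $D$. By Eq. (A4),

$$\delta+\sum_j|c_j|\,|X_j|_\lambda\le\delta+C\lambda^{-3}\sum_ll^4e^{\rho l/2}\|A^{(l)}\|\le C\rho^{-7}\delta=:\alpha .$$

Follow $K$ by the Hamiltonians $-c_jX_j$, each for unit time, and reparametrize the result to $[0,1]$. This gives $\tilde K$ with $\int\tilde K\,dt=B$ and $|\tilde K|_\lambda\le\alpha$. Also $U[K]=WU[\tilde K]$ for a pulse sequence $W$ of cost $O(D^4)$.

The operator $\Omega(t)=\int_0^t(\tilde K-B)\,dt'$ vanishes at both ends and obeys $|\Omega(t)|_\lambda\le2\alpha$. Passing to the frame $e^{iS\Omega(t)}$ gives $U[\tilde K]=U[K']$, with

$$K'=B+\sum_{n\ge1}\frac1{n!}\,\mathrm{ad}_\Omega^n\Big(\tilde K-\frac{\tilde K-B}{n+1}\Big).$$

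By Eq. (A3), $|K'|_{\lambda/4}\le e^{-3\lambda D/4}\alpha+C\rho^{-7}\alpha^2\le C\rho^{-21}\delta^2$. This proves Eq. (A6).

Equation (A6) can be iterated with

$$\rho_j=C_2^{-j}/L,\qquad\delta_j=C_2^{-22}\rho_j^{21}\,2^{-2^j}.$$

Start from $K=h/r$, where $r=\lceil|h|_{1/L}/\delta_0\rceil\le\mathrm{poly}(L)$. Stop at the first $j$ with $2^j\ge10\log_2N$. There are $O(\ln\ln N)$ steps, so $1/\rho_j$ and $D$ remain $\mathrm{poly}(L)$. In particular, $D\le N^{1/10}$ if $c_0$ is small.

The remaining evolution is within $SN^{-10}$ of the identity. Repeating the sequence $r$ times proves Lemma 1. For OAT we use all ranks $l\ge1$ and absorb rank zero into a global phase.

## Appendix B: Error estimates for the baker's map

### 1. Polynomial approximation

We use a standard consequence of Jackson's inequalities. If $|f^{(r)}|\le AK^r(r!)^2$ on $[-1,1]$ for all $r$, with $K\ge1$, then $f$ is within $CAe^{-c\sqrt{d/K}}$ of a polynomial of degree $d$. For periodic $f$, the same expression bounds the $d$th Fourier coefficient. This handles the diagonal operators $H_2/S$ and $F$.

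In $H_1$ and $H_3$, truncate the Fourier series in $\varphi$ at order $L^6$. The error is $\mathrm{poly}(L)e^{-cL^{3/2}}$, which is smaller than any inverse power of $N$. For $0\le j\le L^6$ we have $ue^{ij\varphi}u=s_+^jw_j(s_z)$, where

$$w_j(z)=u(z+j/S)\,u(z)\prod_{i=0}^{j-1}\Big[\Big(1-z-\frac iS\Big)\Big(1+z+\frac{i+1}S\Big)\Big]^{-1/2}.$$

The product is analytic and bounded by $C^j$ on a fixed complex neighborhood of $\mathrm{supp}\,u$. Thus $w_j$ satisfies the derivative bound with $A=C^{j+1}$ and $K=O(1)$. Approximating it at degree $L^{14}$ gives an operator error $e^{O(L^6)-cL^7}$. Negative $j$ follow by taking adjoints.

### 2. Propagation of packets

Let $\mathcal S$ sample the Fourier transform of a function on the real line at the points $m\in S+\mathbb Z$. Then $|\mu,y\rangle=\mathcal S\psi$, with

$$\psi(\varphi)=(\sigma^2/\pi)^{1/4}e^{i\mu(\varphi-y)-\sigma^2(\varphi-y)^2/2}.$$

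The map $\mathcal S$ intertwines functions of $S_z=-i\partial_\varphi$, and also $2\pi$-periodic functions of $\varphi$.

Evolve $\psi$ on the line under the linear and quadratic Hamiltonians $H_i^0$ listed in Sec. III B. It remains Gaussian. Its widths are at most $2^n\sigma\le S/L^4$ in $m$ and $L^{-4}$ in $\varphi$, and its center stays in $[0.45S,0.9S]\times[-2.4,2.4]$.

For good $\mu$, every region in which a cutoff makes $H_i-\bar H_i$ differ from $H_i^0$ is at least $\eta M/2$ away in $m$, or $\eta/2$ away in $\varphi$. This is at least $cL$ widths. Therefore

$$\|(H_i-\bar H_i)\mathcal S\psi(t)-\mathcal SH_i^0\psi(t)\|\le N^{O(1)}e^{-cL^2}.$$

Since $L\ge\ln N$, Duhamel's formula bounds the error over all $3n$ stages by $O(N^{-10})$.

### 3. Localization

The packets with $\mu\notin I$, integrated over all $y$, give a function of $m$. It is the indicator of the complement of $I$, smoothed by a Gaussian of width $\sigma$. The packets with $|y|>0.2$, integrated over all $\mu$, similarly give a function of $\varphi$ smoothed over a width $1/\sigma$.

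On $\mathrm{supp}\,b$ we have $0.54<z<0.61$ and $|\varphi|<0.05$. Hence

$$0\le1-\Pi\le\zeta_1(s_z)+\zeta_2(\varphi)+N^{-10}$$

for fixed smooth nonnegative functions $\zeta_1,\zeta_2$ that vanish on $\mathrm{supp}\,b$.

Equation (3) gives $\zeta_1(s_z)\hat b\simeq0$. Next, $e^{i\varphi}u=s_+(1-s_z^2)^{-1/2}u+O(1/N)$, and likewise for the downward shift. Repeated use of Eq. (3) gives $e^{ij\varphi}\hat b=\widehat{e^{ij\varphi}b}+O(j^2/\sqrt N)$, and so $\zeta_2(\varphi)\hat b\simeq0$. It follows that

$$\|(1-\Pi)\hat b\|^2\le\|\hat b^\dagger(1-\Pi)\hat b\|=O(N^{-1/2}).$$

## Appendix C: From one patch to all rotations

We prove Lemma 3. All bump functions below are real, and they are rotated copies of finitely many fixed smooth functions. The estimates are therefore uniform.

### 1. Isolating one transition

Take $b$ as in Lemma 2. Let $a$ equal $1$ within $0.1$ of $R_0\mathbf p_0$ and vanish beyond $0.2$. The operators $A=(i\hat a/2)^\natural$ and $B=(i\hat b/2)^\natural$ are fast, and $AB\simeq BA\simeq0$. By Eqs. (3) and (5),

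$$[A,[B,Z]]\simeq-AZB-BZA=\big[(\hat a-\bar{\hat a})Z\hat b\big]^\natural=\tfrac12(iR_0\hat b)^\natural+O(1/L).$$

Rules 2 and 4 show that $(iR_0\hat b)^\natural$ is fast.

### 2. Transitions between nearly perpendicular patches

Put $r=10^{-3}$. Suppose that $|\mathbf p\cdot R\mathbf p|\le10r$ and that $b$ is supported within $10r$ of $\mathbf p$. Since $\mathbf n\cdot R_0\mathbf n=(3n_z^2-1)/2$, a global rotation brings $\mathbf p$ within $10r$ of $\mathbf p_0$ and makes $R\mathbf p=R_0\mathbf p$. Then $R=R_0e^{-i\omega S_{\mathbf p}}$ with $|\omega|\le2\pi$.

Let $\zeta(z)=g(10z-8.5)$, and put

$$H=(\omega S_{\mathbf p}+\pi/2)\,\zeta(s_{\mathbf p}),\qquad U=e^{-i(H-\bar H)}.$$

Lemma 1 and Appendix B1 realize $U$ within $1/N$ at cost $\mathrm{poly}(L)$. It acts as $-ie^{-i\omega S_{\mathbf p}}$ near $\mathbf p$ and as the identity near $R\mathbf p$. With $\hat b_1=e^{-i\omega S_{\mathbf p}}\hat b\,e^{i\omega S_{\mathbf p}}$, Eq. (3) gives $U^\dagger(iR_0\hat b_1)U\simeq R\hat b$. Hence $(R\hat b)^\natural$ is fast.

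From now on we identify antipodal points and use even bump functions. Call $X$ *admissible* if $X-X^\dagger$ is fast. We have shown:

$$R\hat b\text{ is admissible if }|\mathbf p\cdot R\mathbf p|\le10r\text{ and }b\text{ is supported within }10r\text{ of }\pm\mathbf p.\tag{C1}$$

### 3. Arbitrary rotations

Let $R$ be arbitrary, let $b$ be supported within $r$ of $\pm\mathbf p$, and put $Y=R\hat b$. Let $a$ equal $1$ on $\mathrm{supp}\,b$ and be supported within $5r$ of $\pm\mathbf p$. Choose a rotation $Q$ with $|Q\mathbf p\cdot\mathbf p|\le10r$ and $|Q\mathbf p\cdot R\mathbf p|\le10r$.

By Eq. (C1), $X_1=Q\hat b$ and $X_2=R\hat aQ^\dagger$ are admissible. Disjoint supports give $X_2X_1^\dagger\simeq X_1^\dagger X_2\simeq0$. Hence $[X_2-X_2^\dagger,X_1-X_1^\dagger]\simeq[X_2,X_1]-\text{H.c.}$, and

$$Y-Q\hat bR\hat aQ^\dagger\text{ is admissible.}\tag{C2}$$

If the axes $\mathbf p$ and $R\mathbf p$ are more than $3r$ apart, take $a$ supported within $2r$ of $\pm\mathbf p$. Then $\hat bR\hat a\simeq0$, so $Y$ is admissible.

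Otherwise take $a=1$ within $4r$ of $\pm\mathbf p$, so that $\hat bR\hat a\simeq\hat bR$. For any $Q_1$ with $Q_1\mathbf p\perp\mathbf p$, the choice $Q=Q_1R$ is allowed. Equation (C2) then shows that $Y-Q_1YQ_1^\dagger$ is admissible.

Every rotation $Q'$ is a product $Q_1Q_2$ of two such rotations: choose $Q_1\mathbf p$ perpendicular to both $\mathbf p$ and $Q'\mathbf p$. Therefore

$$Y-Q'YQ'^\dagger=(Y-Q_1YQ_1^\dagger)+Q_1(Y-Q_2YQ_2^\dagger)Q_1^\dagger$$

is admissible for every $Q'$. Averaging over $Q'$ and using Schur's lemma, we find that $Y-\mathrm{tr}\,Y/(N+1)$ is admissible. The trace is real because $\bar Y=Y$, so $Y$ is admissible in this case too.

Summing over a fixed finite partition of unity proves that $R-R^\dagger$ is fast.

For OAT, the unitary $\exp[i\pi\zeta(|s_{\mathbf p}|)/2]$ is also available. Conjugation by it multiplies the operator in Eq. (C1) by $i$, up to an error $O(N^{-1/2})$. Repeating the argument with $iX_1$ in place of $X_1$ shows that $i(R+R^\dagger)$ is fast. The trace term now contributes only a global phase.
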